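# Long-term influence of a monochromatic gravitational wave on nearly circular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow a particle in a Newtonian central field under a monochromatic gravitational wave of small amplitude $C_{11}$ and high frequency $\omega_g$, keeping all orders of the response. At normal incidence, the phase of a circular orbit of frequency $\omega$ drifts at the relative rate $(C_{11}\omega_g/2\omega)^2$. Beyond an inclination of $\arccos(1/\sqrt5)$, nearly circular orbits can become strongly eccentric. The main result concerns edge-on incidence. If $C_{11}(\omega_g/\omega)^{5/3}$ exceeds an absolute constant, an arbitrarily weak wave can carry the particle from one nearly circular orbit to another whose radius is larger by any prescribed factor. Below a second absolute constant, the semimajor axis is conserved on the same time scale, so the exponent $5/3$ is sharp.

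## I. Introduction

The direct detection of gravitational waves has renewed interest in an old question: what does a persistent wave do to a bound orbit? Faber and Suda [1] studied a circular orbit perpendicular to the direction of propagation. To first order in the amplitude they found oscillating corrections to the radius and the phase. They also asked whether nonlinear terms could lead to a quantisation of the orbits like Bohr's.

The linear response of a Kepler orbit and its resonances go back to Mashhoon [2] and Turner [3]. A time-resolved linear theory is given in [4], and random backgrounds are treated by Fokker–Planck equations in [5,6]. For a single frequency, McInerney and Sutton [7] recently reduced the main resonance of a circular orbit to a pendulum, in which the radius makes small bounded oscillations. Chicone, Mashhoon and Retzloff [8,9] treated the nonlinear problem at normal incidence. They proved the existence of periodic orbits and, for circular polarisation, confinement by KAM tori. Guided by numerical experiments, they conjectured that other periodic waves can unbind an orbit by Arnold diffusion. We know of no earlier proof that a monochromatic wave of arbitrarily small strain can change the binding energy of a nearly circular orbit by a fixed fraction.

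Our aim is to prove this, for any fraction, and to find where the effect sets in. Several tools are known from other settings:

- the analogy between periodic gravitational waves and Paul traps [10];
- the averaged dynamics of the quadratic Zeeman effect [11];
- the Kepler map of comets and Rydberg atoms, for which resonance overlap heuristically gives thresholds of the same form as ours [12];
- the construction of orbits of a strongly kicked map, in the spirit of [13].

The new steps are error bounds for the differential equation that hold uniformly through close encounters, and an argument that links successive episodes of energy exchange.

Chapter II sets up the equation of motion. Chapter III treats normal and oblique incidence, and chapter IV proves the main result. Chapter V discusses its scope, and chapter VI concludes.

## II. Motion of a bound test particle

For a "+"-polarised wave travelling along $z$ we use the standard tidal equation [2,4,8]
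$$\ddot{\mathbf r}=-\frac{GM\,\mathbf r}{r^3}+\frac{\ddot h}{2}P\mathbf r,\qquad h=C_{11}\cos\omega_gt,\qquad P=\mathrm{diag}(1,-1,0).\tag{1}$$
It assumes slow motion and a wavelength much larger than the orbit, and it omits radiation reaction. The tidal term has the form of the exact transverse geodesic equation of a vacuum plane wave in Brinkmann coordinates [10]. All results below are statements about Eq. (1).

Write $C_{11}=2\delta^5$, set $GM=1$, and take $(GM/\omega_g^2)^{1/3}\delta^{-2}$ as the unit of length. Then $\omega_g=\delta^{-3}$. An orbit with semimajor axis $a$ and frequency $\omega=a^{-3/2}$ has
$$A:=a^{5/2}=\frac{C_{11}}2\Big(\frac{\omega_g}{\omega}\Big)^{5/3}.\tag{2}$$
We let $\delta\to0$ with $a$ in a compact subset of $(0,\infty)$ and $0\le t\le\tau\delta^{-4}$, where $\tau$ is arbitrary but fixed. The symbols $O$ and $o$ refer to this limit and may depend on all fixed parameters. The letter $C$ denotes absolute constants.

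Put $b=\dot h/2=-\delta^2\sin\omega_gt$ and $\mathbf p=\dot{\mathbf r}-bP\mathbf r$. Equation (1) is then exactly the flow of
$$H=E+bH_1+b^2H_2,\quad E=\frac{p^2}2-\frac1r,\quad H_1=xp_x-yp_y,\quad H_2=\frac{x^2+y^2}2 .\tag{3}$$
Any function $f(\mathbf r,\mathbf p)$ obeys
$$\dot f=f_0+bf_1+b^2f_2,\qquad f_0=\{f,E\},\quad f_k=\{f,H_k\}.\tag{4}$$
We compute $a=-1/2E$, the angular momentum $\mathbf L$ and the eccentricity vector $\mathbf e$ from $(\mathbf r,\mathbf p)$. They differ from the usual osculating elements by $O(\delta^2)$.

## III. Circular motion at normal and oblique incidence

Suppose that the orbit stays away from $r=0$. In the time integral of (4), the coefficients $b$ and $b^2-\delta^4/2$ have zero mean. A partial integration replaces such a coefficient by its primitive, which is smaller by $\delta^3$, multiplied by $1$, $b$ or $b^2$.

Let $b_1=h/2$ and $b_2$ be the first two zero-mean primitives of $b$. On repeating the partial integration, the only new coefficients larger than $O(\delta^9)$ are $b_1$, $b_2$, $b_1b$ and the primitive of $b^2-\delta^4/2$. All have zero mean and can be integrated again. The boundary terms are $O(\delta^5)$, and so is the integral of $O(\delta^9)$. Hence, for smooth $f$,
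$$f(t)-f(0)=\int_0^t\{f,\bar H\}\,dt+O(\delta^5),\qquad \bar H=E+\frac{\delta^4}4(x^2+y^2).\tag{5}$$

Start on a circle of radius $a$ in the $xy$-plane, at azimuth $\varphi=0$. By (5), $\bar H$ and $L_z=\sqrt a$ are constant up to $O(\delta^5)$. The effective potential $a/2r^2-1/r+\delta^4r^2/4$ has a nondegenerate minimum at $r_c=a-\delta^4a^4/2+O(\delta^8)$. Therefore $(r-r_c)^2=O(\delta^5)$.

Taking $f=p_r$ in (5) gives $\int(r-r_c)\,dt=O(\delta)$. Taking $f=\varphi$ then gives $\varphi=\sqrt a\,t/r_c^2+O(\delta)$.

**Result 1.** At normal incidence an initially circular orbit satisfies, for $t\le\tau\delta^{-4}$,
$$r=a+O(\delta^{5/2}),\qquad \varphi=\omega t\Big[1+\Big(\frac{C_{11}\omega_g}{2\omega}\Big)^2\Big]+O(\delta).\tag{6}$$

Now take any bound orbit with $j_z=L_z/\sqrt a\ne0$, so that $r\ge L_z^2/2$. Apply (5) to $E$, $\mathbf L$ and $\mathbf e$. Each revolution is $O(\delta^2)$-close to an ellipse, so replacing the integrand by its Kepler average costs $O(\delta^2)$ in total. By Gronwall's inequality the elements follow, up to $O(\delta^2)$, the flow of
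$$\frac{\delta^4}4\langle x^2+y^2\rangle=\frac{\delta^4a^2}8(1+j_z^2+\Lambda),\qquad\Lambda=4e^2-5e_z^2.\tag{7}$$
This is the averaged Zeeman Hamiltonian of [11]. It conserves $a$, $j_z$ and $\Lambda$. In terms of the argument of pericentre $\varpi$,
$$\Lambda=e^2(4-5\sin^2\varpi)+\frac{5j_z^2e^2}{1-e^2}\sin^2\varpi\ \ge\ (5j_z^2-1)e^2 .\tag{8}$$
This expression is convex in $e^2$ and vanishes at $e=0$. If $\Lambda>0$, it follows that $\partial\Lambda/\partial e^2\ge\Lambda$, so $\varpi$ turns at a rate of order $\delta^4$. When $\sin^2\varpi=1$, the condition $\Lambda>0$ forces $e^2>1-5j_z^2$.

**Result 2.** Let the initial eccentricity be $e_0$, and let $j_z\neq0$. For $t\le\tau\delta^{-4}$ the semimajor axis changes by $O(\delta^2)$. If $5j_z^2>1$, then $e^2\le4e_0^2/(5j_z^2-1)+O(\delta^2)$. If $5j_z^2<1$ and $\Lambda>0$, then for small $\delta$ the value of $e^2$ exceeds $1-5j_z^2$ within a time $O(\delta^{-4})$, however small the fixed $e_0$ is.

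## IV. Nearly circular motion at edge-on incidence

The plane $y=0$ is invariant. In it let $L=xp_z-zp_x$, and let $g$ be the angle from the $x$-axis to $\mathbf e$. We start at $t=0$ in an apocentre with
$$g=0,\qquad L>0,\qquad e=e_0\in(0,\tfrac12].\tag{9}$$
The estimates assume that $e\ge e_0/2$ and that $a$ stays in a compact range. Both assumptions will be recovered.

### A. One revolution

Introduce Levi-Civita variables $w^2=x+iz$, $u=(p_x+ip_z)\bar w$ and $dt=r\,ds$, and let $\rho=\mathbf r\cdot\mathbf p$. Then $|u|^2=2+2Er$, $\bar wu=\rho+iL$ and $e_x+ie_z=Ew^2-u^2/2$. Equation (3) gives
$$\frac{dw}{ds}=\frac u2+O(\delta^2),\qquad\frac{du}{ds}=Ew+O(\delta^2),\qquad\frac{dE}{ds}=O(\delta^2),\tag{10}$$
$$\frac{dr}{ds}=\rho+bx^2,\qquad\frac{d\rho}{ds}=1+2Er-b^2x^2r.\tag{11}$$
With $\dot{\mathbf r}$ in place of $\mathbf p$, the same substitution turns (1) into a smooth system. Solutions therefore extend through $r=0$ and depend continuously on their initial data.

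By (10), each revolution is $O(\delta^2)$-close in $(w,u,E)$ to an ellipse, on which
$$r=\frac{L^2}{1+e}+ae\,[1-\cos(s/\sqrt a)].$$
The zeros of $\rho(s)$ are thus simple. We call the upward zeros pericentres and the downward zeros apocentres. The time $t_n$ of the $n$-th pericentre depends continuously on the initial data.

Consider a revolution from apocentre to apocentre, with $s=0$ at pericentre, and put $\ell=\max(|L|,\delta)$. Its *core* is the arc $|s|\le\delta$ if $|L|\le\delta$, and is empty otherwise. In the core $r=O(\delta^2)$. Outside it $r$ is comparable to $(\ell+|s|)^2$.

Give $x,z$ the weight $2$, give $1/r$ the weight $-2$, and give $p_x,p_z$ the weight $-1$. A homogeneous polynomial $f$ of weight $m$ in these quantities is $O(r^{m/2})$. The functions $f_0,f_1,f_2$ have weights $m-3,\ m,\ m+3$.

For $m\ge-2$ we integrate $bf$ by parts outside the core. The core and its end points contribute $O(\delta^{5+m})$. On the arc from $s$ to the adjacent apocentre, one partial integration gives
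$$\int bf\,dt=\begin{cases}O\big(\delta^5(\ell+|s|)^{-2}\big),&m=-2,\\ O(\delta^5),&m\ge1.\end{cases}\tag{12}$$
Two partial integrations give
$$\int bf\,dt=[b_1f-b_2f_0]+\int\big(b_2\dot f_0-b_1bf_1-b_1b^2f_2\big)\,dt .$$
The leading integrands are $O(\delta^8)$ times a function of weight $m-6$, and $O(\delta^7)$ times one of weight $m$. Over the whole revolution, therefore,
$$\int bf\,dt=[b_1f]+O(\delta^7+\delta^8\ell^{m-3}),\qquad m=-2,0,1.\tag{13}$$

Let $I$ be one of $E,\mathbf e,L$, which have weights $-2,0,1$. Denote by $I_n$ the value of $I-b_1I_1$ at the apocentre after $t_n$, and define $a_n,A_n,g_n$ from these values. The correction absorbs the boundary term in (13).

The function $I_2$ has weight at least $1$, so one partial integration gives $\int(b^2-\delta^4/2)I_2\,dt=O(\delta^7)$. Also, $rI_2$ is a polynomial in $w,u,\bar w,\bar u$. Thus $\frac12\delta^4\int I_2\,dt$ equals its value on the ellipse up to $O(\delta^6)$. That value follows from (7), with $\Lambda=(1-L^2/a)(5\cos^2g-1)$. We obtain
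$$\begin{aligned}
E_n-E_{n-1}&=O(\delta^6+\delta^8\ell^{-5}),\\
L_n-L_{n-1}&=\tfrac{5\pi}4\delta^4a^{7/2}(1-L^2/a)\sin2g+O(\delta^6),\\
g_n-g_{n-1}&=-\tfrac\pi2\delta^4a^{5/2}L\,(5\cos^2g-1)+O(\delta^6+\delta^8\ell^{-3}).
\end{aligned}\tag{14}$$

We also need the time between $t_n$ and $t_{n+1}$. On this arc (12) gives $(E-E_n)r=O(\delta^4)$ and $\int bx^2ds=O(\delta^5)$. With $\tilde r=r-\int bx^2ds$, Eq. (11) becomes
$$\frac{d\tilde r}{ds}=\rho,\qquad\frac{d\rho}{ds}=1-\frac{\tilde r}{a_n}+O(\delta^4).$$
This oscillator has amplitude close to $ae$, so its upward zeros of $\rho$ are $2\pi\sqrt{a_n}+O(\delta^4)$ apart. Integrating the second equation between them yields
$$t_{n+1}-t_n=2\pi a_n^{3/2}+O(\delta^4).\tag{15}$$

### B. Energy exchange at pericentre

Let $L=\delta\lambda$ with $\lambda$ bounded. Put $\psi_n=\omega_gt_n+\pi/2$, so that $b=\delta^2\cos[\psi_n+\omega_g(t-t_n)]$. For $s=\delta\sigma$ with $|\sigma|\le S$, Eq. (10) shows that the motion approaches a parabola:
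$$\frac{x+iz}{\delta^2}=\frac{\mathrm e^{ig}}2(\lambda+i\sigma)^2+o(1),\qquad\omega_g(t-t_n)=\chi(\sigma)+o(1),\quad\chi=\frac{\lambda^2\sigma}2+\frac{\sigma^3}6 .$$
The function $rE_1=x^2/r^2-rp_x^2$ is bounded, invariant under scaling of $w$, and continuous for $w\ne0$. By bounded convergence we may evaluate $\int bE_1dt$ on the parabola, where $E_1dt=-d(xp_x)$. By (12), the arcs $|\sigma|>S$ contribute $O(\delta^3S^{-2})$.

Let $\delta\to0$ and then $S\to\infty$. With $X=\frac12\mathrm{Re}[\mathrm e^{ig}(\lambda+i\sigma)^2]$ we find
$$E_n-E_{n-1}=\delta^3\big[\mathrm{Re}(F\mathrm e^{i\psi_n})+o(1)\big],\qquad F=-\int\mathrm e^{i\chi}\,d\Big(\frac{XX'}{\chi'}\Big)=i\int\mathrm e^{i\chi}XX'\,d\sigma .\tag{16}$$
The error is uniform, by compactness in $\lambda$ and in the angles $g,\psi_n$. Before the last partial integration, the ends of the contour are turned to $\arg\sigma=\pi/6$ and $5\pi/6$.

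To evaluate $F$, expand
$$2XX'=\sigma^3\cos^2g+\tfrac32\lambda\sigma^2\sin2g+\lambda^2\sigma(2-3\cos^2g)-\tfrac12\lambda^3\sin2g .$$
The moments $M_k=\int\sigma^k\mathrm e^{i\chi}d\sigma$ satisfy $M_2=-\lambda^2M_0$ and $M_3=2iM_0-\lambda^2M_1$. The moments $M_0$ and $M_1$ are Airy integrals. Hence
$$F(\lambda)=-2^{4/3}\pi\big[(\cos^2g+i\lambda^3\sin2g)\,\mathrm{Ai}(\xi)+2\xi\cos2g\,\mathrm{Ai}'(\xi)\big],\qquad\xi=2^{-2/3}\lambda^2.\tag{17}$$

### C. The slow cycle

At fixed $a$, and in the variables $j=L/\sqrt a$ and $g$, Eq. (14) is a step of length $\delta^4a^3$ along the vector field
$$W=\Big(\tfrac{5\pi}4(1-j^2)\sin2g,\ -\tfrac\pi2j(5\cos^2g-1)\Big).$$
Its orbit through (9) is a closed curve $\Lambda=4e_0^2$, symmetric in $j$ and in $g$. We call half its period $\Theta$. On it $e\ge e_0$, with equality at $g=0$. It crosses $j=0$ at $g=\pm g_*$ with speed $\kappa$, where
$$\cos^2g_*=\frac{1+4e_0^2}5\in\Big[\frac15,\frac25\Big],\qquad\kappa=\frac{5\pi}4\sin2g_*>0 .$$

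Since $\partial\Lambda/\partial E=O(L^2)$, the true increment of $\Lambda$ per revolution is $O(\delta^6+\delta^8\ell^{-3})$. While $\Lambda$ is near $4e_0^2$, $L$ crosses a neighbourhood of zero monotonically, in steps of order $\delta^4$, and does so a bounded number of times. Thus $\sum\ell^{-3}=O(\delta^{-6})$, and $\Lambda=4e_0^2+O(\delta^2)$ throughout. In particular $e\ge e_0/2$.

We call each crossing of $L=0$ a *passage*. By the symmetry $z\to-z$ we may assume in each passage that $\lambda_n=L_n/\delta$ increases and that $g$ is close to $g_*$. From now on $F$ is taken at $g_*$, and $k_n=\mathrm{Re}[F(\lambda_n)\mathrm e^{i\psi_n}]$. For bounded $\lambda_n$, Eqs. (14)–(16) give
$$\lambda_n-\lambda_{n-1}=\kappa\delta^3a_n^{7/2}(1+o(1)),\tag{18}$$
$$A_n-A_{n-1}=\frac5\kappa\,(k_n+o(1))(\lambda_n-\lambda_{n-1}),\tag{19}$$
$$\psi_{n+1}-2\psi_n+\psi_{n-1}=6\pi A_nk_n+o(1).\tag{20}$$

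Between two passages let $\bar a$ be the value of $a_n$ at an index where $|L|$ is of order one, and put $\bar A=\bar a^{5/2}$. Each passage then has an incoming and an outgoing $\bar A$. Summing the first line of (14) gives
$$a_n=\bar a+O(\delta^2+|L_n/\delta|^{-4}).\tag{21}$$
Use (21) beyond $|\lambda|=S$ and (19) up to $S$, and let $S\to\infty$. On either side of a passage, for bounded $\lambda_n$,
$$|A_n-\bar A|\le\frac5\kappa\int_{|\lambda|\ge|\lambda_n|}|F|\,d\lambda+o(1).\tag{22}$$

The function $F$ has no real zero. Indeed $F(0)\ne0$, and $\mathrm{Im}\,F\neq0$ for $\lambda\ne0$ because $\mathrm{Ai}>0$ on $[0,\infty)$. The Airy asymptotics give, uniformly in $e_0$,
$$\big|\ln|F(\lambda)|+|\lambda|^3/3\big|\le C\ln(2+|\lambda|).\tag{23}$$
In particular, one passage changes $A$ by at most an absolute constant.

### D. Small orbits

Consider the standard map $J'=J+K\cos\psi$, $\psi'=\psi+J'$. By Moser's twist theorem [14] there is a $K_0>0$ such that, for $0\le K\le K_0$, it has an invariant circle winding round the cylinder inside $0<J<2\pi$. The translates of this circle by multiples of $2\pi$ are invariant too. So $J$ varies by less than $4\pi$ along every orbit.

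Choose $A_->0$ with $12\pi A_-\sup|F|\le K_0$, and start with $A\le A_-$. Work as long as $A$ stays within a factor $2$ of its initial value.

Fix $S$ and an integer $Q$. On a block of $Q$ revolutions with $|\lambda|\le S$, both $A_n$ and $\lambda_n$ are constant up to $o(1)$. After a shift of $\psi$, Eq. (20) is then within $o(1)$ of a standard map with $K\le K_0$ and $J=\psi_n-\psi_{n-1}$. These maps are uniformly Lipschitz, so $J$ changes by at most $4\pi+o(1)$ over the block. By (15), $a$ changes by $O(\delta^3)$, with a constant independent of $Q$.

There are $O(S\delta^{-3}/Q)$ blocks. Together with (21), the total change of $a$ is $O(S/Q+S^{-4})+o(1)$. Letting $\delta\to0$, then $Q\to\infty$, then $S\to\infty$ shows that the change tends to zero. In particular $A$ never leaves the assumed range.

### E. Large orbits: one passage

Let the incoming $\bar A$ be $B+O(\delta)$, where $B\ge A_+$ and $A_+$ is a large absolute constant. Then $B/2\le A_n\le2B$ during the passage. Define $\mu=\mu(B)$ and $\mu'$ by $\mu^3=\frac34\ln B$ and $\mu'^3=\frac32\ln B$. For large $A_+$ we have $\mu'\ge\mu+3$, and (23) gives
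$$\begin{aligned}
&|F|\ge B^{-1/3}\ \text{ for }|\lambda|\le\mu+4,&&\int_{|\lambda|\ge\mu}|\lambda F|\,d\lambda\le B^{-1/5},\\
&|F|\ge B^{-2/3}\ \text{ for }|\lambda|\le\mu'+1,&&\int_{|\lambda|\ge\mu'}|F|\,d\lambda\le B^{-2/5}.
\end{aligned}\tag{24}$$

A *family* is the set of solutions (9) whose initial semimajor axis runs over a compact interval. A subfamily corresponds to a subinterval. We write $\operatorname{osc}$ for maximum minus minimum over a family. A family is *forward ready* at $n$ if
$$\operatorname{osc}\psi_n=4\pi\ge\operatorname{osc}\psi_{n-1}.$$
It is *backward ready* at $n$ if the same holds with $\psi_{n+1}$ in place of $\psi_{n-1}$. In both cases (14) and (15) give $\operatorname{osc}A_n=O(\delta^3)$. All families used in this section have $\operatorname{osc}\lambda_n\le\frac12+o(1)$, as section F will confirm.

*Steering.* Let a family be forward ready at $n$, with $|\lambda_n|\le\mu'+1$. Let $\phi$ be the minimum of $|F(\lambda_n)|$ over the family. By (17), $-F$ has a continuous argument in $(-\pi,\pi)$. Hence $\psi_n+\arg F(\lambda_n)$ covers a full period, and $k_n$ takes every value in $[-\phi,\phi]$.

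We may therefore pass to a subfamily on which $k_n$ has range exactly $[\phi/2,\phi]$ ("up") or exactly $[-\phi,-\phi/2]$ ("down"), as we choose. By (20) and (24),
$$\operatorname{osc}\psi_{n+1}\ge\tfrac{3\pi}2B^{1/3}-12\pi-o(1)>4\pi .$$
A further subfamily is forward ready at $n+1$, so the step can be repeated. Backward steering works in the same way. On the resulting subfamily $\operatorname{osc}a_n=o(1)$ for all steered indices. By (18), $\operatorname{osc}\lambda_n$ therefore grows only by $o(1)$ in total.

*Spreading.* Suppose a family is forward ready at $m$, with $\lambda_m\in[\mu,\mu+2]$. Steer it up until $\lambda\ge\mu'$ for all members. By (19) and (24), $A$ gains at least $\frac5{2\kappa}B^{-1/3}-o(1)$. By (22), it then loses at most $\frac5\kappa B^{-2/5}+o(1)$. Steering down instead gives a member with the opposite net change.

The outgoing values of $\bar A$ differ by at most $C\ll B$, so they can be defined at a common index and are continuous on the family. Consequently:

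$(*)$ The outgoing $\bar A$ takes every value within $B^{-1/3}/\kappa$ of $A_m$.

The same holds for the incoming $\bar A$ of a family that is backward ready at $m$ with $\lambda_m\in[-\mu-2,-\mu]$.

*Crossing.* Let $2c_0>0$ be the infimum of $5|F(\lambda)|/\kappa$ over $|\lambda|\le2$ and $e_0\in(0,\frac12]$. Fix a target $B'\in[B,B+c_0]$, and suppose that the family is forward ready at an index with $\lambda\in[-\mu-2,-\mu]$. There $|A-B|<c_0/2$, by (22).

Steer up whenever the minimum of $A_n$ over the family is below $B'$, and down otherwise. Each step changes $A$ by $O(\delta^3)$ in the chosen direction. The stretch $|\lambda|\le1$ alone permits a change of $2c_0-o(1)$, so the target is reached and then held. We arrive at a family that is forward ready at some $m$, with $\lambda_m\in[\mu,\mu+2]$ and $A_m=B'+o(1)$. By $(*)$, its outgoing $\bar A$ covers a neighbourhood of $B'$ whose size is independent of $\delta$.

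### F. From one passage to the next

Put $a'=B'^{2/5}$ and $\beta=B^{-6/5}$. Pass to a subfamily on which the outgoing semimajor axis is
$$\bar a=a'\Big(1+\frac{\delta\,\nu}{\Theta\sqrt{a'}}\Big),\tag{25}$$
where $\nu$ has range exactly $[0,C_1\beta]$. The absolute constant $C_1$ is fixed below.

Let $\theta(j,g)$ be the flow time of $W$ since the last crossing of $j=0$. It is smooth near the arc leading to the next crossing. Evaluate it at $j_n=L_n/\sqrt{\bar a}$ and $g_n$, and put $\alpha_n=a_n/\bar a$. By (21), these points lie within $O(\delta^2)$ of the curve $\Lambda=4e_0^2$. By (14),
$$\theta_{n+1}-\theta_n=\delta^4\bar a^3\big[\alpha_n^{7/2}+O(|j_n||\alpha_n-1|)\big]+O(\delta^6+\delta^8\ell^{-3}).$$
Again by (21), the error terms sum to $O(\delta^2)$.

Let $m'=m+N$ be an index in the next passage with $\lambda_{m'}\in[-\mu(B')-2,-\mu(B')]$. Up to $O(\delta^2)$,
$$\theta_m=\frac{\delta\lambda_m}{\kappa\sqrt{\bar a}},\qquad\theta_{m'}=\Theta+\frac{\delta\lambda_{m'}}{\kappa\sqrt{\bar a}} .$$
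Summing over $m\le n<m'$, and using (15) for the time, we obtain
$$\lambda_{m'}-\lambda_m=\kappa\delta^3\sum a_n^{7/2}-\frac{\kappa\Theta\sqrt{\bar a}}\delta+O(\delta),\qquad t_{m'}-t_m=2\pi\sum a_n^{3/2}+O(1).\tag{26}$$

The cost of replacing $a_n$ by $\bar a$ in these sums is controlled by
$$\delta^3\sum a_n^{7/2}\Big|\frac{A_n}{\bar A}-1\Big|\le\frac CB\int_{|\lambda|\ge\mu}|\lambda F|\,d\lambda+o(1)\le C\beta .$$
Here we used (18) and (22) for $|\lambda|\le S$. By (21) the remaining terms are $O(S^{-3}+\delta)$, and we let $S\to\infty$ after $\delta\to0$.

The first equation in (26) implies $\delta^4a'^3N=\Theta+O(\delta)$. Inserting (25), we find at fixed $N$
$$\lambda_{m'}-\lambda_m=\mathrm{const}+3\kappa\nu+R_1,\qquad\delta^3a'^2(t_{m'}-t_m)=\mathrm{const}+3\pi\nu+R_2.\tag{27}$$
The constants are common to the family, and $|R_1|,|R_2|\le C\beta$ with $C$ independent of $C_1$.

Choose $m'$ so that $\lambda_{m'}=-\mu(B')-1+o(1)$ for one member. Equation (27) holds along the family as long as $\lambda_{m'}$ remains in the stated interval, and it gives
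$$\operatorname{osc}\lambda_{m'}\le\operatorname{osc}\lambda_m+C(1+C_1)\beta.\tag{28}$$
If the right side is at most $\frac12$, continuity shows that $\lambda_{m'}$ never leaves that interval.

Now take $C_1$ so large that $3\pi C_1\beta$ exceeds three times the bound on $|R_2|$. Since $\operatorname{osc}t_m=O(\delta^3)$, Eq. (27) gives $\operatorname{osc}\psi_{m'}\to\infty$. Shrink the family until
$$\max(\operatorname{osc}\psi_{m'-1},\operatorname{osc}\psi_{m'})=4\pi .$$
It is then forward ready at $m'$ or backward ready at $m'-1$. In the second case $(*)$ would spread its incoming $\bar A$ over an interval of length independent of $\delta$, contradicting (25). So the family is forward ready, and section E applies with $B'$ in place of $B$.

To begin the induction at a prescribed $a_I$, use (25)–(28) from the initial point (9), with $B=B'=a_I^{5/2}$. Replace $\Theta$ by $\Theta/2$, and $\lambda_m,t_m$ by $0$. To reach $a_F\ge a_I$, raise $B$ by $c_0$ in each passage, or by less in the last one. The number of passages is independent of $\delta$. By (28), the accumulated value of $\operatorname{osc}\lambda$ is at most
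$$C\sum_{k\ge0}(A_++kc_0)^{-6/5}+o(1)\le CA_+^{-1/5}.$$
For large $A_+$ this is below $\frac12$, which closes the induction.

After the last passage take a member with $\bar a=a_F$. Follow it to a time $T$, a multiple of the wave period, at which $\theta=\Theta/2+o(1)$. There $e=e_0+o(1)$. Successive passages are $2\pi\Theta B^{-3/5}\delta^{-4}(1+o(1))$ apart, so $T\le C\Theta a_F\delta^{-4}$. Since $\mathbf r(T-t)$ also solves (1), the case $a_F<a_I$ follows.

Finally, $w=0$ has codimension two in the regularised phase space, so the solutions that hit $r=0$ form a null set. A nearby planar solution therefore avoids the centre. By continuous dependence, so do all spatial solutions close enough to it.

**Result 3.** There are absolute constants $0<A_-<A_+$ such that the following holds for every $e_0\in(0,\frac12]$.

(a) Let $a_I^{5/2},a_F^{5/2}\ge A_+$ and $\eta>0$. For every sufficiently small $\delta$ there are a time $T\le C\,\Theta(e_0)\max(a_I,a_F)\,\delta^{-4}$ and a nonempty open set of initial data in $\mathbb R^6$ with this property: the solutions of (1) avoid the centre, and $(a,e)$ is within $\eta$ of $(a_I,e_0)$ at $t=0$ and within $\eta$ of $(a_F,e_0)$ at $t=T$.

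(b) Let $a_I^{5/2}\le A_-$ and $\tau>0$. The solutions (9) with initial semimajor axis $a_I+o(1)$ satisfy $a(t)\to a_I$ as $\delta\to0$, uniformly for $0\le t\le\tau\delta^{-4}$.

## V. Results and discussion

All three effects develop over about $C_{11}^{-4/5}$ revolutions. In the geometry of [1], Result 1 gives a phase correction that grows to order one, whereas the oscillating corrections found there are proportional to $C_{11}$. For a nearly circular orbit, $j_z$ is close to the cosine of the inclination. Result 2 therefore places the onset of eccentricity growth at $\arccos(1/\sqrt5)\approx63.4^\circ$.

At $90^\circ$ the orbit periodically becomes almost radial. Its pericentre passages are then as short as a wave period, and energy can be exchanged. By Result 3 this exchange can accumulate above, but not below, a threshold of order
$$\frac{\omega_g}\omega\sim C_{11}^{-3/5},\qquad\text{that is,}\qquad a\sim\Big(\frac{GM}{\omega_g^2}\Big)^{1/3}C_{11}^{-2/5}.$$
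Above it, any prescribed fraction less than one of the binding energy can be removed. No noise, dissipation or frequency drift is needed.

The result has the following limits:

- The strain, $O(\delta^5)$, and the induced velocity, $O(\delta^2)$, tend to zero, but the rapidly oscillating tidal acceleration is $O(\delta^{-1})$. The conjecture of [9] concerns normal incidence at a fixed frequency ratio and is not settled here.
- The admissible $\delta$ depends on $a_F$, so escape to infinity in one fixed wave is not proved.
- We have not estimated $A_\pm$ numerically, nor the measure of the open set in (a).
- For given $\delta$, the assumptions behind (1) require $GM\omega_g/c^3$ to be small enough. We make no claim of observability.

## VI. Conclusion

We have extended the first-order, normal-incidence treatment of [1] to the nonlinear response to a high-frequency wave, at normal, oblique and edge-on incidence. The main result is that an arbitrarily weak monochromatic wave can transfer a particle between nearly circular orbits of any two prescribed radii above a threshold, and that the scaling of this threshold is sharp on the time scale considered. The radii that can be reached form a continuum. Within the tidal model, and in this regime, the nonlinear response therefore imposes no Bohr-type restriction on the radius.
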